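\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{setup}[equation]{Setup}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dm}{\mathrm{D}^{-}_{\mathrm{f}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\RuHom}{\mathbf{R}\uHom}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\m}}
\newcommand{\RGop}{\mathbf{R}\Gamma_{\m^{\op}}}
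\newcommand{\Lot}{\otimes^{\mathbf{L}}_A}
\newcommand{\lcd}{\operatorname{lcd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}{\coloneqq}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A short proof of the existence theorem for balanced dualizing dg-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brown, Soto Levins, and Sridhar characterizing the dg-algebras that have a balanced dualizing dg-module. In place of the general theory of derived torsion, the proof uses a bound on internal degrees, a condition that does not distinguish left from right. Van den Bergh's theorem for graded algebras is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected graded Noetherian algebra over a field $\kk$. In the noncommutative projective geometry of Artin-Zhang~\cite{AZ}, duality is governed by Yekutieli's balanced dualizing complexes~\cite{Yek92}. Such a complex gives local duality over $S$ and Serre duality on the associated noncommutative projective scheme~\cite{YZ}. By a theorem of Van den Bergh~\cite[Theorem 6.3]{VdB}, one exists precisely when $S$ and $S^{\op}$ satisfy condition $\chi$ and have finite local cohomological dimension.

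Brown-Sridhar~\cite{BS} extended balanced dualizing complexes, and the resulting Serre duality, to dg-algebras with an internal grading. Brown, Soto Levins, and Sridhar then extended Van den Bergh's criterion. Our purpose is to give a simpler proof of their result:

\begin{thm}[\cite{BSS} Theorem 1.1]
\label{thm:intro}
Let $A$ be a dg-algebra as in Setup~\ref{setup}. There is a balanced dualizing dg-module for $A$ exactly when both $H^0(A)$ and $H^0(A)^{\op}$ satisfy condition $\chi$ and have finite local cohomological dimension.
\end{thm}

We prove the precise form of this statement, which identifies the dualizing dg-module with $\RG(A)^*$, as Theorem~\ref{thm:main}.

The proof in \cite{BSS} first develops a theory of derived torsion for dg-algebras. It shows, using derived limits, that $\RG$ commutes with filtered colimits of unbounded dg-modules. It proves five forms of a dg version of condition $\chi$ to be equivalent, and it compares left and right local cohomology through a third torsion functor over the enveloping algebra. It also imports an adjunction, a change of rings formula, local duality, and a finiteness theorem for derived global sections from \cite{BS}, along with finiteness results from \cite{AZ}. The proof given here omits the first three steps and assumes only textbook homological algebra.

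The idea is to work with dg-modules whose cohomology vanishes in large internal degrees, which we call \emph{top-bounded}, rather than with torsion dg-modules. Let $P$ and $P'$ be the right and left local cohomology bimodules of $A$. When the local cohomological dimensions are finite, tensoring with $P$ or $P'$ fixes $\kk$, and hence fixes every top-bounded dg-module. Condition $\chi$ makes $P$ and $P'$ themselves top-bounded. Since this property does not refer to a side, we get at once
$$
P \xleftarrow{\ \cong\ } P' \Lot P \xrightarrow{\ \cong\ } P'.
$$
The formula $\RG(M) \cong M \Lot P$ is then needed only when $H(M)$ is finitely generated. In that case it follows from a way-out lemma, which reduces it to $M = A$. The same lemma yields biduality and the necessity of the conditions in Theorem~\ref{thm:intro}.

The outline of the existence proof (local duality, then left-right symmetry, then biduality) remains that of \cite{VdB} and \cite{BSS}. For rings, the formula $\RG(M) \cong M \Lot P$ goes back to J{\o}rgensen~\cite{Jor}. Its use in proving symmetry is due to Vyas-Yekutieli~\cite{VY}, who work with weakly stable torsion classes on unbounded derived categories; see also \cite[Chapters 16 and 17]{Yek20}. The sources of the other ideas are indicated where they are used.

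\subsection*{Overview of the paper}
Section~\ref{sec:derived} recalls resolutions and the way-out lemma. Section~\ref{sec:local} relates local cohomology over $A$ to the hypotheses on $H^0(A)$. The theorem is proved in Section~\ref{sec:balanced}.

\begin{notation}
In a bigraded vector space $V = \bigoplus V^j_i$, the index $j$ is cohomological and the index $i$ is internal. We put $V_{\ge d} \ce \bigoplus_{i \ge d} V_i$ and write $V^*$ for the bigraded $\kk$-dual. Underlined $\Hom$ and Ext include maps of all internal degrees. For a complex $C$, the symbols $\inf(C)$ and $\sup(C)$ denote the infimum and supremum of $\{j : H^j(C) \ne 0\}$.
\end{notation}

\section{The existence theorem}

We use the hypotheses of \cite[Setup 2.1]{BSS}.

\begin{setup}
\label{setup}
Let $A$ be a differential bigraded $\kk$-algebra, with differential preserving the internal degree, that is \emph{connected}: $A_0 = A^0_0 = \kk$, and $A^j_i = 0$ if $i < 0$ or $j > 0$. Assume that $S \ce H^0(A)$ is Noetherian and that $H(A)$ is a finitely generated $S$-module.
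\end{setup}

These finiteness conditions are two-sided, as in \cite{BSS}, where they are applied to both $A$ and $A^{\op}$. Each statement below about right modules therefore has a counterpart for left modules. Modules are graded, and are right modules by default. Bimodules are modules over $A^e \ce A^{\op} \otimes_\kk A$.

\subsection{Derived categories and resolutions}
\label{sec:derived}

Write $\D(A)$ for the derived category of dg-$A$-modules. Let $\Dm(A)$ consist of those $M$ such that $\sup(M) < \infty$ and each $H^j(M)$ is finitely generated over $S$. Let $\Db(A) \subseteq \Dm(A)$ consist of those $M$ whose total cohomology is finitely generated over $S$, or equivalently over $H(A)$.

We view $S$-modules as dg-$A$-modules via $A \to S$. Since $A^j = 0$ for $j > 0$, the smart truncations $\sigma^{\le n} M$ and $\sigma^{\ge n} M$ of a dg-module are dg-modules. Thus each $M \in \Db(A)$ is a finite iterated extension of the objects $H^j(M)[-j]$.

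Since $\kk$ is a field, semifree bimodules are $K$-projective on each side; we use them to derive functors of bimodules. For $X \in \D(A)$ and $Y \in \D(A^{\op})$, there are adjunction isomorphisms
\begin{equation}
\label{eqn:adj}
\RuHom_A(X, Y^*) \cong (X \Lot Y)^* \cong \RuHom_{A^{\op}}(Y, X^*),
\end{equation}
which respect the remaining actions when $X$ or $Y$ is a bimodule.

Every $M \in \Dm(A)$ has a \emph{finite type resolution}: a semifree resolution $F$ whose basis lies in cohomological degrees at most $\sup(M)$ and is finite in each cohomological degree. One builds $F$ by descending induction on $j$, adjoining finitely many basis elements of cohomological degree $j$ to kill $H^j$ of the cone of the map constructed so far. If $H(M)$ lies in internal degrees at least $d$, the basis can be chosen in those degrees too. Computing with $F$ and with truncations of $X$ and $Y$ gives
\begin{equation}
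\label{eqn:bounds}
\sup(M \Lot Y) \le \sup(M) + \sup(Y), \qquad \inf \RuHom_A(M, X) \ge \inf(X) - \sup(M).
\end{equation}
For any $n$, the basis elements of cohomological degree greater than $n$ span a dg-submodule $F' \subseteq F$. We obtain a triangle
\begin{equation}
\label{eqn:approx}
F' \to M \to M' \to F'[1], \qquad \text{with $F'$ semifree of finite rank and } \sup(M') \le n.
\end{equation}
If $M$ lies in $\Db(A)$, then so does $M'$. This gives the following form of the lemma on way-out functors \cite[Proposition I.7.1]{Har}.

\begin{lemma}
\label{lem:wayout}
Let $\mathcal{C}$ be $\Db(A)$ or $\Dm(A)$. Let $\eta \colon \Phi \to \Psi$ be a morphism of exact functors from $\mathcal{C}$, or from $\mathcal{C}^{\op}$, to $\D(\kk)$, compatible with internal shifts. Suppose that for each $j$ there is an $n$ such that $H^j\Phi(M) = H^j\Psi(M) = 0$ whenever $\sup(M) \le n$. If $\eta_A$ is an isomorphism, then so is $\eta$.
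\end{lemma}

\begin{proof}
Fix $M$ and $j$. For $n \ll 0$, the map $F' \to M$ in \eqref{eqn:approx} induces isomorphisms on $H^j\Phi$ and $H^j\Psi$. The map $\eta_{F'}$ is an isomorphism by induction on the rank of $F'$.
\end{proof}

\subsection{Local cohomology and condition \texorpdfstring{$\chi$}{chi}}
\label{sec:local}

Put $\m \ce A_{\ge 1}$. The local cohomology of $X \in \D(A)$ is defined by
$$
\RG(X) \ce \colim_{d} \RuHom_A(A/A_{\ge d}, X), \qquad H^j_\m(X) \ce H^j \RG(X).
$$
The analogous functor for left modules is $\RGop$.

To have a concrete model, fix a semifree bimodule resolution $B \to A$, and set $B_d \ce (A/A_{\ge d}) \otimes_A B$. The bimodule $B_d$ resolves $A/A_{\ge d}$. It is $K$-projective as a right module, because the semifree filtration of $B$ builds it from shifts of $(A/A_{\ge d}) \otimes_\kk A$. We may therefore take
$$
\RG(X) = \colim_d \uHom_A(B_d, X) \subseteq \uHom_A(B, X) \simeq X.
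$$
The inclusion defines a natural morphism $\eps_X \colon \RG(X) \to X$, which is a morphism in $\D(A^e)$ when $X$ is a bimodule. By \eqref{eqn:bounds},
\begin{equation}
\label{eqn:inf}
\inf \RG(X) \ge \inf(X).
\end{equation}

We say that $X$ is \emph{top-bounded} if $H(X)_{\ge t} = 0$ for some $t$. Replacing $X$ with the quasi-isomorphic quotient $X/X_{\ge t}$, we may then assume that $X_{\ge t} = 0$.

\begin{lemma}
\label{lem:top}
If $X$ is top-bounded, then $\eps_X$ is an isomorphism.
\end{lemma}

\begin{proof}
Assume $X_{\ge t} = 0$. The dg-module $A_{\ge d}$ has a semifree resolution with basis in internal degrees at least $d$, so $\RuHom_A(A_{\ge d}, X)_i = 0$ when $d + i \ge t$. Hence, for each $i$, the map $\RuHom_A(A/A_{\ge d}, X)_i \to X_i$ is a quasi-isomorphism for all large $d$.
\end{proof}

Now put $\n \ce S_{\ge 1}$, and let $H^j_\n$ be the right derived functors of the torsion functor $\Gamma_\n \ce \colim_d \uHom_S(S/S_{\ge d}, -)$ on $S$-modules. They commute with filtered colimits, since each $S/S_{\ge d}$ has a resolution by finitely generated free modules.

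\begin{defn}
The \emph{local cohomological dimension} of $S$ is $\lcd(S) \ce \sup\{j : H^j_\n \ne 0\}$. The algebra $S$ satisfies \emph{condition $\chi$} if $\dim_\kk \uExt^j_S(\kk, M) < \infty$ for all $j$ and all finitely generated $S$-modules $M$.
\end{defn}

Each $\uExt^j_S(\kk, M)$ is a subquotient of a finite sum of shifts of $M$. So it is equivalent to require, as in \cite{BSS}, that it vanish in large internal degrees.

The next lemma is a form of \cite[Proposition 3.7]{BS}. We prove it by counting degrees, in the manner of the change of rings arguments in \cite[Section 8]{AZ}.

\begin{lemma}
\label{lem:compare}
For every $S$-module $M$, there are $S$-linear isomorphisms $H^j_\m(M) \cong H^j_\n(M)$.
\end{lemma}

\begin{proof}
On $S$-modules, the $H^j_\m$ form a $\delta$-functor that vanishes for $j < 0$. We have $H^0_\m = \Gamma_\n$, because $\uExt^0_A(A/A_{\ge d}, M) = \uHom_S(S/S_{\ge d}, M)$. It thus suffices to show that $H^j_\m(I) = 0$ when $j > 0$ and $I$ is an injective $S$-module.

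Let $F$ be a finite type resolution of the left dg-$A$-module $S$, with basis in nonnegative internal degrees. By adjunction and the injectivity of $I$,
$$
H^j_\m(I) \cong \colim_d \uHom_S(T_d, I), \quad \text{where } T_d \ce H^{-j}\big((A/A_{\ge d}) \Lot S\big) \cong H^{-j}(F/A_{\ge d}F).
$$
The space $T_d$ vanishes in internal degrees less than $d$, where $F/A_{\ge d}F$ agrees with $F$. It also vanishes in large internal degrees, since only finitely many basis elements contribute to $F^{-j}$. So for each $d$, the transition map $T_e \to T_d$ is zero for $e \gg d$, and the colimit vanishes.
\end{proof}

Call an $S$-module $X$ \emph{cofinite} if $X^*$ is a finitely generated left $S$-module. We need just one classical fact about condition $\chi$ (cf.\ \cite[Section 7]{AZ}).

\begin{lemma}
\label{lem:chi}
The algebra $S$ satisfies condition $\chi$ if and only if $H^j_\n(M)$ is cofinite for all $j$ and all finitely generated $S$-modules $M$.
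\end{lemma}

\begin{proof}
Since $S$ is Noetherian, cofinite modules are closed under submodules, quotients, and extensions. In particular, a cofinite module has a cofinite, hence finite dimensional, socle. Conversely, a torsion module with finite dimensional socle is cofinite: its socle is essential, so it embeds in a finite sum of shifts of the cofinite injective module $S^*$.

Let $I$ be a minimal injective resolution of $M$, and put $J \ce \Gamma_\n(I)$. By minimality, the socle of $J^j$ consists of cocycles and equals $\uExt^j_S(\kk, M)$. If these socles are finite dimensional, then each $J^j$ is cofinite, and so is $H^j(J) = H^j_\n(M)$.

Suppose instead that every $H^j(J)$ is cofinite. If $J^{j-1}$ is cofinite, then so is the module of cocycles in $J^j$. It follows that the socle of $J^j$ is finite dimensional and that $J^j$ is cofinite. Since $J^{-1} = 0$, induction on $j$ finishes the proof.
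\end{proof}

\subsection{Balanced dualizing dg-modules}
\label{sec:balanced}

For a bimodule $R$, write
$$
D \ce \RuHom_A(-, R) \quad \text{and} \quad D' \ce \RuHom_{A^{\op}}(-, R).
$$
An object $M \in \D(A)$ is \emph{$R$-reflexive} if the evaluation map $\delta_M \colon M \to D'D(M)$ is an isomorphism, and similarly for left modules.

\begin{defn}[\cite{BS} Definitions 3.8 and 3.13]
\label{def:dualizing}
The bimodule $R$ is \emph{dualizing} if the following hold for all $M \in \Db(A)$ and $N \in \Db(A^{\op})$:
\begin{enumerate}
\item $D(M) \in \Db(A^{\op})$ and $D'(N) \in \Db(A)$;
\item $M$, $M \Lot R$, $N$, and $R \Lot N$ are $R$-reflexive.
\end{enumerate}
It is \emph{balanced} if, in addition, $\RG(R) \cong A^* \cong \RGop(R)$ in $\D(A^e)$.
\end{defn}

The tensor products in (2) are derived, following \cite{FIJ}; they are ordinary tensor products once $R$ is replaced by a semifree bimodule. They can have unbounded cohomology, which is why we prove reflexivity on all of $\Dm(A)$.

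\begin{thm}[\cite{BSS} Theorem 2.23]
\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $A$ has a balanced dualizing dg-module.
\item $S$ and $S^{\op}$ satisfy condition $\chi$, and $\lcd(S)$ and $\lcd(S^{\op})$ are finite.
\end{enumerate}
When they hold, $\RG(A)^*$ is a balanced dualizing dg-module, and every balanced dualizing dg-module is isomorphic to it in $\D(A^e)$.
\end{thm}

Each implication rests on one proposition. The first is a form of local duality; compare \cite[Theorem 4.18]{Yek92} and \cite[Theorem 3.11]{BS}.

\begin{prop}
\label{prop:hom}
Let $R$ be a bimodule such that $\inf(R) > -\infty$ and $\RG(R) \cong A^*$ in $\D(A^e)$. For $N \in \Db(A^{\op})$, we have $\RG(D'(N)) \cong N^*$ in $\D(A)$. If $N$ is a bimodule, this holds in $\D(A^e)$.
\end{prop}

\begin{proof}
For a $K$-projective left dg-module $N$, interchanging the two arguments gives a natural map
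$$
\colim_d \uHom_A\big(B_d, \uHom_{A^{\op}}(N, R)\big) \longrightarrow \uHom_{A^{\op}}\big(N, \colim_d \uHom_A(B_d, R)\big).
$$
This is a morphism $\RG(D'(N)) \to \RuHom_{A^{\op}}(N, \RG(R))$, and it is an isomorphism for $N = A$. By \eqref{eqn:bounds} and \eqref{eqn:inf}, neither side has cohomology below degree $\inf(R) - \sup(N)$. By Lemma~\ref{lem:wayout}, it is an isomorphism for all $N \in \Db(A^{\op})$. Its target is isomorphic to $\RuHom_{A^{\op}}(N, A^*) \cong N^*$, by \eqref{eqn:adj}. If $N$ is a bimodule, we take it to be semifree over $A^e$, and all of these maps are then $A^e$-linear.
\end{proof}

Part (1) of the second proposition is the finitely generated case of \cite[Proposition 2.24]{BSS}, which extends \cite[Proposition 2.1]{Jor}.

\begin{prop}
\label{prop:tensor}
Assume $\lcd(S) < \infty$, and let $P \ce \RG(A) \in \D(A^e)$.
\begin{enumerate}
\item For $M \in \Db(A)$, we have $M \Lot P \cong \RG(M)$ in $\D(A)$.
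\item If $X \in \D(A)$ is top-bounded, then $X \Lot \eps_A \colon X \Lot P \to X$ is an isomorphism.
\item We have $\RG(P^*) \cong A^*$ in $\D(A^e)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For semifree $M$, define $\theta_M \colon M \otimes_A P \to \RG(M)$ by sending $x \otimes f$, where $f \in \uHom_A(B_d, A)$, to the map $b \mapsto x f(b)$. Then $\theta_A$ is an isomorphism, and $\eps_M \theta_M = M \Lot \eps_A$. Let $M \in \Db(A)$. Applying Lemma~\ref{lem:compare} to the modules $H^j(M)$ gives $\sup \RG(M) \le \sup(M) + \lcd(S)$. In particular, $\sup(P) \le \lcd(S)$, so $M \Lot P$ obeys the same bound by \eqref{eqn:bounds}. By Lemma~\ref{lem:wayout}, $\theta_M$ is an isomorphism.

(2) Let $Q$ be a semifree bimodule representing the cone of $\eps_A$; we must show that $X \otimes_A Q$ is exact. By (1) and Lemma~\ref{lem:top}, $\eps_\kk \theta_\kk$ is an isomorphism, so $\kk \otimes_A Q$ is exact. Hence
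$$
(X_{\ge i}/X_{\ge i+1}) \otimes_A Q \cong X_i \otimes_\kk (\kk \otimes_A Q)
$$
is exact for all $i$. We may assume $X_{\ge t} = 0$ for some $t$. By descending induction on $i$, each $X_{\ge i} \otimes_A Q$ is exact, and therefore so is their union $X \otimes_A Q$.

(3) By \eqref{eqn:adj} and (2), the bimodule morphism $\eps_A^* \colon A^* \to P^*$ becomes an isomorphism after applying $\RuHom_A(A/A_{\ge d}, -)$, for every $d$. Thus $\RG(P^*) \cong \RG(A^*)$. Since $A^*$ is top-bounded, $\RG(A^*) \cong A^*$ by Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R$ is a balanced dualizing dg-module. Then $R = D(A)$ lies in $\Db(A^{\op})$, so Proposition~\ref{prop:hom} applies. Let $M$ be a finitely generated $S$-module. Taking $N = D(M)$ and using the reflexivity of $M$, we get $\RG(M) \cong D(M)^*$. By Lemma~\ref{lem:compare},
$$
H^j_\n(M) \cong H^{-j}(D(M))^*.
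$$
This module is cofinite because $D(M) \in \Db(A^{\op})$, so $S$ satisfies condition $\chi$ by Lemma~\ref{lem:chi}. It vanishes for $j > -\inf(R)$ by \eqref{eqn:bounds}. Since $H^j_\n$ commutes with filtered colimits, we conclude that $\lcd(S) \le -\inf(R)$. The same argument applies to $S^{\op}$, which proves (2).

Next take $N = R$. The isomorphism $\delta_A \colon A \to D'(R)$ sends $a$ to right multiplication by $a$, and so it is a morphism of bimodules. Proposition~\ref{prop:hom} therefore gives $\RG(A) \cong R^*$ in $\D(A^e)$. As $H(R)$ is finite dimensional in each bidegree, $R \cong R^{**} \cong \RG(A)^*$ in $\D(A^e)$.

\medskip
Conversely, assume (2), and set $P \ce \RG(A)$, $P' \ce \RGop(A)$, and $R \ce P^*$. For $M \in \Db(A)$ and $N \in \Db(A^{\op})$, we have
\begin{equation}
\label{eqn:finite}
\RG(M)^* \in \Db(A^{\op}) \quad \text{and} \quad \RGop(N)^* \in \Db(A).
\end{equation}
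Indeed, it suffices to check this for finitely generated $S$-modules. By Lemmas~\ref{lem:compare} and~\ref{lem:chi}, their local cohomology modules are cofinite, and only finitely many of these are nonzero.

\emph{The balancing isomorphisms.} By \eqref{eqn:finite}, both $P$ and $P'$ are top-bounded. Apply Proposition~\ref{prop:tensor}(2) to the right module $P'$, and its left-hand counterpart to the left module $P$. This shows that the two bimodule morphisms
$$
P \longleftarrow P' \Lot P \longrightarrow P'
$$
are isomorphisms. Hence $R = P^* \cong (P')^*$ in $\D(A^e)$. Proposition~\ref{prop:tensor}(3), applied on each side, gives $\RG(R) \cong A^* \cong \RGop(R)$ in $\D(A^e)$.

\emph{Finiteness.} For $M \in \Db(A)$ and $N \in \Db(A^{\op})$, \eqref{eqn:adj} and Proposition~\ref{prop:tensor}(1) give
\begin{equation}
\label{eqn:LD}
D(M) \cong (M \Lot P)^* \cong \RG(M)^*, \qquad D'(N) \cong (P' \Lot N)^* \cong \RGop(N)^*.
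\end{equation}
Together with \eqref{eqn:finite}, this proves Definition~\ref{def:dualizing}(1). In particular, $R$ lies in both $\Db(A)$ and $\Db(A^{\op})$.

\emph{Reflexivity.} By \eqref{eqn:LD}, there are isomorphisms
$$
D'D(A) = D'(R) \cong \RGop(R)^* \cong A^{**} \cong A
$$
in $\D(A)$. The map $\delta_A$ is nonzero, since it sends $1$ to the identity of the nonzero object $R$. Because $\Hom_{\D(A)}(A, A) = S_0 = \kk$, it follows that $\delta_A$ is an isomorphism.

Now let $M \in \Dm(A)$, and put $Y \ce D(M)$. By \eqref{eqn:bounds}, any given cohomology module of $M \Lot R$ or of $Y$ is unchanged when $M$ is replaced by the dg-module $F'$ of \eqref{eqn:approx} with $n \ll 0$. These cohomology modules are therefore finitely generated. Using \eqref{eqn:bounds} again, we see that $M \Lot R \in \Dm(A)$ and that every truncation $\sigma^{\le r} Y$ lies in $\Db(A^{\op})$. By Proposition~\ref{prop:tensor}(1) and \eqref{eqn:inf},
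$$
\inf(P' \Lot \sigma^{\le r} Y) = \inf \RGop(\sigma^{\le r} Y) \ge \inf(Y).
$$
Tensoring with a semifree resolution of $P'$ commutes with the union $Y = \bigcup_r \sigma^{\le r} Y$, so $\inf(P' \Lot Y) \ge \inf(Y)$. Since $D'(Y) \cong (P' \Lot Y)^*$ by \eqref{eqn:adj}, we obtain
$$
\sup D'D(M) \le -\inf(Y) \le \sup(M) - \inf(R).
$$
Lemma~\ref{lem:wayout}, applied to $\delta$, now shows that every object of $\Dm(A)$ is $R$-reflexive. This includes $M$ and $M \Lot R$ for all $M \in \Db(A)$. Exchanging left and right gives the rest of Definition~\ref{def:dualizing}(2). Thus $R$ is a balanced dualizing dg-module.
\end{proof}

\end{document}
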